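# A short proof of the universality of infinite chess

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bolan and Tsevas proved that every open Gale–Stewart game with draws is strategically equivalent to a position of chess on ℤ². We give a simpler proof of their theorem. Each node of the game tree is represented by at most eight pieces, and each move of the game by three half-moves. A single argument refutes every deviation. The position contains no pawns and no queens.

## 1. Introduction

Infinite chess is played on ℤ² with one king per side and possibly infinitely many other pieces. Infinite play is a draw. Our proof works with or without the fifty-move and threefold repetition rules. A strategy is a function of the list of previous moves, and an illegal move loses. A strategy is *drawing* if it never loses.

For S ⊆ ℕ^{<ω}, let U(S) be the set of infinite sequences with an initial segment in S. Suppose U(S₁) ∩ U(S₂) = ∅. In the *open Gale–Stewart game with draws* G(S₁,S₂), two players alternately name natural numbers, producing a sequence s. Player i wins if s ∈ U(Sᵢ). If neither wins, the game is drawn.

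The *game value* for a given player is defined recursively. It is 0 once that player has won, which in G(S₁,S₂) means that an initial segment of the play lies in his set Sᵢ. Otherwise:

- On his turn, it is γ+1, where γ is the least value of a successor, provided some successor has a value.
- On the opponent's turn, it is the supremum of the values of the successors, provided they all have values.

We use one standard fact: a position has a value for a player exactly when that player can force a win from it [2, §1].

**Theorem.** For every game G = G(S₁,S₂) there is an infinite chess position p, without pawns or queens, such that:

1. p is computable from oracles for S₁ and S₂.
2. White (respectively Black) can force a win from p if and only if player one (respectively two) can force a win in G. If G has value α for a player, then p has a value β ≥ α for the corresponding player.
3. Every winning (respectively drawing) strategy σ in either game computes a winning (respectively drawing) strategy for the corresponding player in the other. No oracle besides σ is needed.

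**Previous work.** Evans and Hamkins [2] realized every countable ordinal as a game value in three-dimensional infinite chess by embedding trees. In the plane, Evans, Hamkins and Perlmutter [3] reached ω⁴. Bolan and Tsevas [1, Theorem 1] proved the theorem above, without the restriction on piece types, and deduced that every countable ordinal occurs in the plane. To my knowledge theirs is the only previous proof. Each of their nodes is a deadlocked structure of pawns and bishops. Passing through it takes 27 half-moves, with deviations analysed along a pawn race. They also use a separate root gadget and extra pieces to prevent stalemate.

**What is new.** We give each player a standing mate in two. Every move must therefore both parry a threat of mate in one and make such a threat. The nodes no longer need to be deadlocked: their pieces may move freely, since only the intended moves do both jobs. Checking this amounts to reading the order of at most four pieces on a line. There is no pawn race and no separate gadget for the root or for stalemate.

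From [1] we keep the notion of a lost node, the use of distant immobile kings, and the idea that a bishop chooses a child by moving along an empty diagonal. Punishing deviations by a race to mate is a familiar device from hardness proofs for chess [4]. No result of [1] is used.

## 2. The position

We write `R`, `B`, `N` for white rooks, bishops and knights, and lower case for black pieces. The *mirror image* of a configuration is obtained by exchanging x with y and exchanging the colours. As there are no pawns, this preserves the rules.

### Nodes

A *node* is an element of ℕ^{<ω}. It is *white* if its length is even and *black* otherwise. It is *lost* if it is white and has an initial segment in S₂, or black and has an initial segment in S₁.

List the nodes computably and without repetition as v₀, v₁, …, each after its parent. Give vᵢ the label 10^{i+2}. For a given node, ℓ denotes its label and m its parent's label, with m = 10 for the root. The numbers ℓ, 2ℓ and ℓ−m, taken over all nodes, are distinct multiples of 10, as their decimal expansions show. All are at least 90.

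A black node consists of the following eight pieces. The square marked `*`, namely (ℓ−m, ℓ), is empty and is called its *entry*.

```
   x =    ℓ-m-1   ℓ-m   ℓ-m+1   ...   2ℓ   2ℓ+1   2ℓ+2

y = ℓ+1     N      .      .     ...    R     b      r
y = ℓ       R      *      r
y = ℓ-1     .      r      .
y = ℓ-2     .      n      .
```

**If the node is lost, omit the final `b r` on rank ℓ+1.** This is the only dependence on G.

The ranks y = ℓ and y = ℓ+1 and the file x = ℓ−m are the node's *open lines*. A white node, with its entry and open lines, is the mirror image of this configuration, using its own ℓ and m.

Every coordinate used by a node is within 2 of ℓ, 2ℓ or ℓ−m. Hence:

> **Separation.** Ranks used by different nodes are at least 6 apart, and so are files.

### Walls

*White's wall* is the quadrant x < 0, y > 0, filled with white knights, with these exceptions:

- The black king stands on k = (−20, 20).
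- The eight squares a knight's move from k hold white bishops.
- The *vertical shaft* {(−20, y) : y > 20} is empty.
- On each open rank, the *tunnel* −20 < x < 0 is empty.

Near the king it looks like this:

```
N N N . N N N
N N B . B N N
N B N . N B N
N N N k N N N
N B N N N B N
N N B N B N N
```

*Black's wall* is defined by the mirror image of this description. It contains the white king on (20, −20), the *horizontal shaft*, and a tunnel on each open file. All squares not yet mentioned are empty.

We need three observations, which also hold in mirror image.

**(W1)** Each square adjacent to the black king is attacked by one of the seven knights adjacent to the king. So the king cannot move while those knights stay in place.

**(W2)** Suppose Black has moved no piece of his wall and has no piece in the horizontal shaft. Then he can check only by moving a rook down an open file into that shaft. Indeed, his own bishops occupy the squares from which a knight would check, and every line from the white king other than the shaft begins with two black knights.

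**(W3)** Give a square (x,y) of White's wall *depth* min(−x, y), and give all other squares depth 0. No three tunnels lie on consecutive ranks. So a black move starting at depth at most 3 gains at most 3 in depth, unless it is a rook move along an open rank. The black king and the vertical shaft have depth 20.

### Main moves

A black node as drawn is at *stage 0*. It passes to stages 1, 2, 3 and 4 by the following *main moves*.

1. The parent's white bishop moves to the entry.
2. The black knight captures the rook on (ℓ−m−1, ℓ).
3. The white knight captures the rook on (ℓ−m, ℓ−1).
4. The black bishop moves to the entry of any child. This is move 1 for that child.

Main moves at white nodes are the mirror images. At a lost node there is no move 4.

**The position p** has the root at stage 3, every other node at stage 0, and White to move. A *main position* is one reached from p by main moves. In it, one *current* node is at stage 1, 2 or 3, its ancestors are at stage 4, and all other nodes are at stage 0.

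Main moves are legal. No king is in check in a main position. In move 4, the bishop on (2ℓ+1, ℓ+1) shares the diagonal x−y = ℓ with the entry (ℓ′, ℓ′−ℓ) of each child, where ℓ′ is the child's label. Nothing obstructs it: the other bishops in nodes lie on other diagonals, and all remaining pieces in nodes have x−y ≢ 0 (mod 10).

Read each open line outward from its tunnel, skipping empty squares. For a black node that is not lost, this gives:

| Stage | Rank ℓ | File ℓ−m | Rank ℓ+1 | To move |
|---|---|---|---|---|
| 0 | `Rr` | `nr` | `NRbr` | |
| 1 | **`RBr`** (live) | `nrB` | `NRbr` | Black |
| 2 | `nBr` | **`rB`** (live) | `NRbr` | White |
| 3 | `nBr` | `NB` | **`Rbr`** (live) | Black |
| 4 | `nBr` | `NB` | `Rr` | |

The table shows the idea. A white rook that is first on an open rank threatens to enter the vertical shaft with mate, unless the next piece is a black rook, which would follow and capture it. So each main position has exactly one such threat, on the line marked *live*. Each main move parries it and makes a new one.

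## 3. Every deviation loses

**Proposition.** If a player makes a move other than a main move in a main position, the opponent can force mate. He can do so by a computable strategy that does not depend on G.

*Proof.* By symmetry, let Black be the player who deviates. The table and its mirror image give the open lines before his move:

- The live rank reads `RBr`, `Rbr` or `Rb`. Call its first rook the *attacker*.
- Every other open rank reads `Rr`, `nBr`, `NRbr`, `NR` or `nb`.
- Every open file reads `rR`, `nr`, `nrB`, `NB`, `NbR` or `nrBR`.

At lost nodes, the ending `br` or `BR` is absent. We note two consequences.

**(a)** Each open file holds at most one black rook. It either begins with a knight, or reads `rR` and belongs to a white node that is not current.

**(b)** The only pieces on both an open rank and an open file are bishops on entries, and their files begin with a knight.

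Call a black rook *exposed* if it is first on an open file. Call a position *safe* if Black has moved no piece of his wall, he has no piece in the horizontal shaft, each exposed rook is the only black rook on its file, and one of the following holds:

- **(S1)** The next piece after each exposed rook is a white rook.
- **(S2)** A white rook stands in the horizontal shaft, on a file with no exposed rook.

By (a), the main position is safe.

**Step 1: in a safe position, Black runs out of checks.** By (W2), any check is given by an exposed rook entering the horizontal shaft. White captures the first such rook with the rook behind it, using (S1). The position is then safe by (S2). Any later check must land between White's rook and his king, and that same rook captures the checking piece. Safety persists, and White's rook gets closer to his king each time. So Black can give only finitely many consecutive checks.

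White answers all checks in this way. Let μ be Black's first move that is not a check. Any exchanges before μ involve only rooks from files `rR`, so by (b) they leave the open ranks unchanged. No open rank begins with a black rook, so by (W3) μ ends at depth at most 3.

Call μ a *defence* if it is one of the following:

- **(D1)** a rook move that ends on an open rank and is vertical or a capture;
- **(D2)** a knight or bishop move that ends on the live rank, on or west of the attacker's square;
- **(D3)** a move of the bishop in a live rank `Rbr`.

**Step 2: if μ is not a defence, White mates at once.** The attacker is still present and its path is clear. White moves it into the vertical shaft with check.

Now no open rank begins with a black rook. Indeed, no black rook has joined an open rank or captured on one. Also, in the list of ranks above, the only black rook preceded solely by the attacker and black pieces is the one in `Rbr`, and that bishop has not moved. By (W3), Black cannot reach the shaft to capture or interpose. By (W1), he is mated.

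**Step 3: if μ is a defence, the resulting position is safe.** A defence neither moves a piece of Black's wall nor enters the horizontal shaft. By (b), it can bring a black rook to a new open file only behind a knight. So each exposed rook is still the only black rook on its file. If a check preceded μ, then (S2) still holds and we are done.

Otherwise μ is the deviation itself, and we verify (S1). By (a), it can fail only if μ

- (A) removes a black knight from the head of an open file, or
- (B) puts a new piece between the rooks of a file `rR`, or captures that file's white rook.

We show that a defence doing either is a main move, which μ is not.

*Case (D1).* A vertical move without capture preserves the order on every file. By (b), a capture on an open rank takes place off the open files or behind a knight. So neither (A) nor (B) occurs.

*Case (D2).* The move ends on a rank of the current node, so (a) and separation exclude (B). In (A), separation shows that the knight belongs to the current node. That node is then black at stage 1 or white at stage 2. In both cases the knight attacks exactly two squares of the live rank: the attacker's square and one east of it. So μ captures the attacker, which is the main move.

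*Case (D3).* Only (B) is possible. The bishop starts on (2ℓ+1, ℓ+1), so it ends on a square with x−y = ℓ or x+y = 3ℓ+2. The squares in (B) belong to a white node, with label ℓ′ ≠ ℓ and parent label m′. They have the following forms, where i ∈ {0,1}:

| Square | x−y | x+y |
|---|---|---|
| (ℓ′, ℓ′−m′+i) | m′−i | 2ℓ′−m′+i |
| (ℓ′+1, 2ℓ′+1+i) | −ℓ′−i | 3ℓ′+2+i |

Since ℓ, ℓ′ and m′ are positive multiples of 10, the only match is the first row with i = 0 and m′ = ℓ. That square is the entry of a child, so μ is a main move.

**Step 4: from this safe position, White mates.** He moves the bishop on k+(1,2) to k+(0,3), which preserves safety. By Step 1, Black eventually makes a move that is not a check. White then moves the knight on k+(3,1) to k+(1,2), giving check.

By (W3), each black piece other than the king has depth at most 6 or is a rook on an open rank, so none is near k. Every line from the checking knight meets a white piece within two steps. Hence the knight cannot be captured, and by (W1) this is mate.

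**Draw rules and computability.** Black is never stalemated, since he can move a knight on the edge of his wall whenever he is not in check. Two of every three main moves are captures, and every black check is answered by a capture. So at most five consecutive half-moves pass without a capture, and neither the fifty-move rule nor threefold repetition applies.

Finally, White can compute his replies from the list of moves as if no node were lost. No omitted white piece lies on an open rank, so the omissions do not affect which legal moves count as defences. His replies use only wall pieces, the attacker and the white rook of a file `rR`, all of which are present. ∎

## 4. Proof of the theorem

**Part 1.** The pieces and open lines of a node have coordinates at least ℓ/2. So the content of any square is determined by a finite, effectively known set of nodes. The oracles decide which of them are lost.

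**Part 3.** A sequence s ∈ ℕ^ω determines a *main line*, in which the bishops choose the successive initial segments of s. Its list of moves is computable from s alone. We say that it *stops* on reaching stage 3 of a lost node. There the player of that node's colour is to move and has no main move. Since U(S₁) and U(S₂) are disjoint, the main line stops at a black node if s ∈ U(S₁), stops at a white node if s ∈ U(S₂), and is infinite otherwise.

We treat player one and White. The argument for player two and Black is the same.

Let σ be a drawing strategy in G. White plays main moves, choosing children according to σ, and switches to the strategy of the Proposition if Black deviates. This is computable from σ. Play never reaches a lost white node, so White always has his main move. Thus either Black deviates and loses, or the play is the infinite main line of a drawn sequence consistent with σ. If σ is winning, the second alternative is impossible.

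Conversely, let τ be a drawing strategy for White. By the Proposition, τ plays only main moves as long as Black does. Given a white node v, apply τ to the list of main moves leading to stage 3 of v. If the answer is the bishop move to the entry of the child v⌢j, put σ(v) = j. Otherwise put σ(v) = 0. Then σ is total and computable from τ.

If s is consistent with σ, then by induction its main line, up to any stop, is consistent with τ. It cannot stop at a white node, where τ would have to deviate and could be beaten. So s ∉ U(S₂), and σ is drawing. If τ is winning, the main line cannot be infinite either. Then s ∈ U(S₁), and σ is winning.

**Part 2.** Part 3 shows that the winners correspond. In particular, p has a value for a player whenever G does. Again we treat White.

Let q(v) be the main position with v at stage 3, when there is one. We show by induction on β that if q(v) has value β, then v has value at most β in G.

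In a main position with a value, Black's moves do not increase the value. On White's turn some move decreases it, and by the Proposition that move is a main move. The three half-moves from q(v) to q(w), for a child w, include a white move. There are three cases.

- If v is white, then q(w) has value less than β for some child w. By induction so does w, and v has value at most β.
- If v is black and not lost, then q(w) has value less than β for every child w. By induction so does every child, and v has value at most β.
- If v is black and lost, it has value 0.

Taking v to be the root gives α ≤ β. ∎
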